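# Finite dimensional modular Lie superalgebras with indecomposable Cartan matrix: a classification by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bouarroudj, Grozman and Leites classified the finite dimensional modular Lie superalgebras with indecomposable Cartan matrix by a computer search, under two hypotheses. We prove their theorem in every positive characteristic, with no computer and no hypotheses. Two extremal choices of a system of simple roots reduce the problem to the list of ordinary Dynkin diagrams. The proof also gives all Cartan matrices, the even and odd parts, and the restricted structures.

## 1. Introduction

Throughout, $\mathbb K$ is an algebraically closed field of characteristic $p>0$. An $n\times n$ matrix $A$ over $\mathbb K$ is *indecomposable* if $A_{ij}=0\Leftrightarrow A_{ji}=0$ and the graph of its non-zero off-diagonal entries is connected.

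### 1.1. Main results

**Theorem** (cf. [BGL, Theorem 1.1]). *Let $A$ be indecomposable, and let at least one Chevalley generator of $\mathfrak g=\mathfrak g(A)$ be odd.*

1. *The dimension of $\mathfrak g$ is finite exactly in the following cases:*
   - *$p>2$: $\mathfrak{sl}(k|l)$ (replaced by $\mathfrak{gl}(k|l)$ if $p\mid k-l$), $\mathfrak{osp}(k|2l)$ and $\mathfrak{osp}(4|2;a)$;*
   - *$p\ge5$: also $\mathfrak{ag}(2)$ and $\mathfrak{ab}(3)$;*
   - *$p=3,5$: also $\mathfrak{brj}(2;p)$ and the algebras of Table 1;*
   - *$p=2$: the algebras of types $A_n$, $B_n$, $D_n$, $E_n$, $\mathfrak{wk}(3;a)$ and $\mathfrak{wk}(4;a)$, with any non-zero parity function.*
2. *All Cartan matrices of these algebras are those described in Section 5.1.*
3. *The algebras $\mathfrak g_{\bar0}$ and the modules $\mathfrak g_{\bar1}$ are those described in Sections 6 and 7.*
4. *Each of these algebras has an explicit $p|2p$-structure, except those of type $B_n$ for $p=2$ that have an even short root. The latter have an explicit $(2,4|2)$-structure.*

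The search in [BGL] treats an algebra as infinite dimensional once its dimension grows past a chosen bound. It also assumes that some system of simple roots has only one odd root. We need no bound, and we prove the second assumption (Lemma 3.5). We do not use the classification of modular Lie algebras.

### 1.2. Remarks

Three details in [BGL] need amending.

1. For $p=3$, the algebras $\mathfrak{ag}(2)$ and $\mathfrak{ab}(3)$ are not separate entries of the list.
2. Each of the names $\mathfrak{bgl}(3;a)$ and $\mathfrak{bgl}(4;a)$ covers superalgebras with different even parts (Table 3).
3. The algebra $\mathfrak e(7,7)$ has 36 parity vectors. The vector $1111111$ is missing from the list in [BGL].

### 1.3. Related results

The Lie algebra case is due to Weisfeiler and Kac [WK] and Skryabin [Sk]. Most of the exceptions for $p=3,5$ were found by Elduque and Cunha [E, CE].

The reflections of Section 3 go back to Serganova; see [BGL, HY, AA, L]. Lemma 3.4 is a case of a theorem of Heckenberger and Vendramin [HV], and we include a short proof. The proof of Lemma 3.5 imitates the classical treatment of involutions [BdS]. Testing a diagram by means of subalgebras and even roots is the method of [WK, K1, HS].

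Kannan [Kan] obtained the algebras of Table 1 from Lie algebras of type $E$ by semisimplification. For the link with restricted root systems, see [APS, CL]. We use only the combinatorial side of this construction, but we use it in both directions.

Besides standard facts on root systems, we quote four things: the invariant form of a symmetrizable algebra, Jacobson's criterion for restrictedness, the root systems of complex Lie superalgebras, and some conjugacy classes in Weyl groups. Each is stated where it is used.

## 2. What $\mathfrak g(A)$ is

### 2.1. Generalities

Let $\mathfrak h$ have dimension $2n-\operatorname{rk}A$. Choose independent $h_i\in\mathfrak h$ and independent $\alpha_j\in\mathfrak h^*$ with $\alpha_j(h_i)=A_{ij}$. Consider the Lie superalgebra generated by the abelian algebra $\mathfrak h$ and elements $e_i,f_i$ of prescribed parities, subject to
$$[e_i,f_j]=\delta_{ij}h_i,\qquad [h,e_j]=\alpha_j(h)e_j,\qquad [h,f_j]=-\alpha_j(h)f_j .$$
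It is graded by the free abelian group $Q$ on the symbols $\alpha_i$. Its quotient by the largest graded ideal meeting $\mathfrak h$ trivially is $\mathfrak g=\mathfrak g(A)$. Thus no non-zero element of positive degree commutes with all the $f_i$.

As in [BGL], the set $R$ of roots is a subset of $Q$. For $p=2$, odd elements have squares, and $[x^2,y]=[x,[x,y]]$. Let $\mathfrak s$ be the span of the iterated brackets of the $e_i$ and $f_i$.

For $n=1$ we get $\mathfrak{gl}(1|1)$ and $\mathfrak{osp}(1|2)$, which for $p=2$ are of types $A_1$ and $B_1$. From now on $n\geq 2$.

**Lemma 2.1.** *If $A$ is indecomposable and $\dim\mathfrak g<\infty$, then $A$ is symmetrizable.*

*Proof.* Let $M$ be the quotient of $\mathfrak s$ by the central elements of $\mathfrak s\cap\mathfrak h$. A non-zero graded submodule of $M$ contains some $e_i$ or $f_i$, and hence all of them. So $M$ is graded-simple.

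Let $\theta$ be a degree of maximal height in $M$. By the symmetry $e_i\leftrightarrow f_i$, it is also one in $M^*$. Thus $M$ and $M^*$ are both the graded-simple quotient of the same Verma module. This gives a non-degenerate invariant form $\kappa$ of degree $0$ on $M$.

Put $d_i=\kappa(e_i,f_i)\ne0$. Expanding first $h_i=[e_i,f_i]$ and then $h_j=[e_j,f_j]$, we get $A_{ji}d_i=\kappa(h_i,h_j)=A_{ij}d_j$. ∎

We may therefore assume that $A=(b_{ij})$ is symmetric. It defines a $\mathbb K$-valued form on $Q$ by $(\alpha_i,\alpha_j)=b_{ij}$. We call $(\mu,\mu)$ the *norm* of $\mu$.

The algebra $\mathfrak h+\mathfrak s$ carries a non-degenerate invariant form $\kappa$, and $[x,y]=\kappa(x,y)h_\mu$ for $x,y$ of degrees $\mu,-\mu$. Here $h_\mu$ is linear in $\mu$ and $h_{\alpha_i}=h_i$. See [K2, Theorem 2.2] and, for the modular super case, [BKLS].

### 2.2. Diagrams

A *diagram* is a symmetric matrix $(b_{ij})$, taken up to a scalar, together with parities of the nodes. Nodes $i\neq j$ are adjacent if the *label* $b_{ij}$ is non-zero. The diagram is *finite* if $\dim\mathfrak g<\infty$.

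Let $m_{ij}$ be the largest $m$ such that $(\operatorname{ad}e_i)^me_j\ne0$. We have
$$[f_i,(\operatorname{ad}e_i)^me_j]=\pm\sum_{k<m}\varepsilon^k(b_{ij}+kb_{ii})\,(\operatorname{ad}e_i)^{m-1}e_j,$$
where $\varepsilon=1$ for even $e_i$ and $\varepsilon=-1$ for odd $e_i$. So $m_{ij}=0$ if $b_{ij}=0$. For adjacent nodes and $p>2$ we get four kinds of node $i$.

- **White** ($\circ$): even, with $b_{ii}\neq0$ and all $b_{ij}\in\mathbb F_pb_{ii}$. Then $m_{ij}\equiv-2b_{ij}/b_{ii}$ and $0<m_{ij}<p$.
- **Brown** ($\odot$): any other even node. The same rule holds if $b_{ij}\in\mathbb F_pb_{ii}$, and otherwise $m_{ij}=p-1$.
- **Grey** ($\otimes$): odd, with $b_{ii}=0$. Then $m_{ij}=1$.
- **Black** ($\bullet$): odd, with $b_{ii}\ne0$. Then $m_{ij}$ is the even number in $(0,2p)$ congruent to $-2b_{ij}/b_{ii}$ if there is one, and $2p-1$ otherwise.

For $p=2$, whatever the parity, $m_{ij}=1$ if $b_{ii}=0$, $m_{ij}=2$ if $b_{ii}=b_{ij}$, and $m_{ij}=3$ otherwise.

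An edge is *simple* if $m_{ij}=m_{ji}=1$. The only positive multiple of $\alpha_i$ other than $\alpha_i$ that can be a root is $2\alpha_i$. It is a root exactly when $\alpha_i$ is odd of non-zero norm.

Applying $f_i$ gives a rule that we use without comment: if $\mu\in R$, $\mu-\alpha_i\notin R\cup\{0\}$ and $(\mu,\alpha_i)\ne0$, then $\mu+\alpha_i\in R$.

## 3. Reflections and systems of simple roots

The *reflection* at the node $i$ replaces the $\alpha_j$ by
$$\alpha_i'=-\alpha_i,\qquad \alpha_j'=\alpha_j+m_{ij}\alpha_i\quad(j\neq i).$$

**Lemma 3.1.** *The algebra $\mathfrak g$ is also the algebra of the diagram $\big((\alpha'_j,\alpha'_k)\big)$, with the parities inherited from $Q$.*

*Proof.* The spaces $\mathfrak g_{\pm\alpha'_j}$ are one-dimensional. By the invariant form, we can choose $e'_j,f'_j$ in them with $[e'_j,f'_j]=h_{\alpha'_j}$. For $j\ne k$, the difference $\alpha'_j-\alpha'_k$ is not a root, so $[e'_j,f'_k]=0$. Descending the strings recovers the old generators. Finally, $\mathfrak g$ has no non-zero graded ideal meeting $\mathfrak h$ trivially. ∎

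A *base* is a set obtained from $\{\alpha_i\}$ by successive reflections. Reflections preserve connectedness of the diagram. The reflection at $i$ changes the set of positive roots only in the multiples of $\alpha_i$. At a white node, or at a black node with all $m_{ij}$ even, it preserves the form and the parities, and hence the diagram.

**Lemma 3.2.** *A diagram is finite if and only if it has finitely many bases. In that case every system of simple roots is a base, every root is once or twice a member of a base, and root spaces are one-dimensional.*

*Proof.* If $R$ is finite, there are finitely many bases. Conversely, suppose there are finitely many, and let $x$ be a real linear function vanishing on no root. Keep reflecting at simple roots on which $x<0$. The set of positive roots with $x<0$ shrinks at each step, so no base recurs. We therefore reach a base on which $x>0$.

Hence every positive system comes from a base. If $x$ is negative on the initial base, each positive root changes sign at one of finitely many steps. This gives the remaining claims. ∎

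Call linearly independent positive roots $\mu_1,\dots,\mu_k$ *admissible* if no difference $\mu_s-\mu_t$ is a root. For $p=2$ we exclude the doubled roots.

**Lemma 3.3.** *In a finite diagram, an admissible set has a finite diagram $\big((\mu_s,\mu_t)\big)$, whose roots are roots of $\mathfrak g$. If the $\mu_s$ do not generate $Q$, it has fewer roots than $\mathfrak g$.*

*Proof.* Root vectors of degrees $\pm\mu_s$ satisfy the Chevalley relations. Suppose a homogeneous Lie polynomial in the positive ones vanishes in $\mathfrak g$. Then so do its iterated brackets with the negative ones, so it vanishes in the algebra of the new diagram. Thus the new positive part is a graded subquotient of the old one. If the $\mu_s$ do not generate $Q$, it misses a simple root. ∎

In particular, we may delete nodes. We may also *contract* an edge, that is, replace its two ends by their sum. Both operations preserve finiteness.

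**Lemma 3.4.** *A connected finite diagram has a base for which the matrix with diagonal entries $2$ and off-diagonal entries $-m_{ij}$ is a Cartan matrix of finite type.*

*Proof.* Write the sum of the positive roots as $\sum x_j\alpha_j$, and choose the base that maximizes $\sum x_j$. The reflection at $i$ subtracts $2c\alpha_i$ from this sum, where $c>0$. In the new base only the $i$th coordinate changes, and it becomes $\sum_{j\ne i}m_{ij}x_j-x_i+2c$.

By maximality, $2x_i>\sum_{j\neq i} m_{ij}x_j$ for all $i$. An indecomposable generalized Cartan matrix that sends a positive vector to a positive vector is of finite type [K2, Chapter 4]. ∎

**Lemma 3.5.** *A connected finite diagram with an odd node has a base with exactly one odd node.*

*Proof.* Among the homomorphisms $\omega:Q\to\mathbb Z$ that reduce modulo 2 to the parity, choose one minimizing $\sum_{\mu\in R}|\omega(\mu)|$. Choose a base on which $\omega\geq0$, and a node $i$ with $\omega(\alpha_i)>0$. Let $\omega_i$ be the $i$th coordinate function.

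On positive roots $0\le\omega_i\le\omega$, so $|\omega-2\omega_i|\le\omega$. The inequality is strict on any root with $0<\omega_i<\omega$, so there is no such root.

Applied to $\alpha_i$, this gives $\omega(\alpha_i)=1$. Applied to the sum of the simple roots along a shortest path from $i$ to $j$, it gives $\omega(\alpha_j)=0$. ∎

## 4. Restricted structures

Let $\dim\mathfrak g<\infty$. Since the $\alpha_i$ are independent on $\mathfrak h$, for each $h$ in a basis of $\mathfrak h$ we can choose $h^{[p]}\in\mathfrak h$ with
$$\alpha_i(h^{[p]})=\alpha_i(h)^p\quad\text{for all }i.$$
Put $x^{[p]}=0$ for even root vectors $x$, and $y^{[2p]}=(y^2)^{[p]}$ for odd $y$. If $p>2$, then $y^2$ means $\frac12[y,y]$.

**Proposition 4.1.** *These formulas define a $p|2p$-structure, unless $p=2$ and some even root has non-zero norm.*

*Proof.* Clearly $(\operatorname{ad}h)^p=\operatorname{ad}h^{[p]}$. By Lemma 3.2, we may take an even root vector $x$ to be $e_i$ or $e_i^2$. In the first case all $m_{ij}<p$, and in the second all $m_{ij}<2p$. The derivation $(\operatorname{ad}x)^p$ therefore kills $\mathfrak h$ and all the generators, so it is zero.

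By Jacobson's theorem [J, Chapter V], a choice of $z^{[p]}$ with $(\operatorname{ad}z)^p=\operatorname{ad}z^{[p]}$, for $z$ in a basis of $\mathfrak g_{\bar0}$, extends to a $p$-structure. The difference $(\operatorname{ad}z)^p-\operatorname{ad}z^{[p]}$ is $p$-semilinear in $z$, so it vanishes on $\mathfrak g$ for all even $z$. ∎

For $p=2$, such a structure also makes $\mathfrak g$ a restricted Lie algebra once parities are forgotten, because $(\operatorname{ad}y)^2=\operatorname{ad}y^2$ for odd $y$.

By Section 5.5, the excluded case occurs only in type $B_n$. There, let $x$ be an even root vector of non-zero norm. The derivation $D_x=(\operatorname{ad}x)^2$ is non-zero and its degree is not a root. So it is outer, and there is no $2|4$-structure. However, $D_x^2=0$ because $m_{ij}\le3$.

The norm, which equals 0 or 1, defines a grading $\mathfrak g=\mathfrak g_+\oplus\mathfrak g_-$. The proof above applies to the even part of $\mathfrak g_+$. For a sum $x=\sum x_s$ of even root vectors in $\mathfrak g_-$, put $z=\sum_{s<t}[x_s,x_t]$. Squaring the identity $(\operatorname{ad}x)^2=\operatorname{ad}z+\sum D_{x_s}$ gives $(\operatorname{ad}x)^4=\operatorname{ad}x^{[4]}$, where
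$$x^{[4]}=z^{[2]}+\sum_sD_{x_s}z+\sum_{s<t}[D_{x_s}x_t,\,x_t]\in\mathfrak g_+ .$$
This is the $(2,4|2)$-structure, and part 4 of the Theorem follows.

## 5. Main steps of the classification

### 5.1. Step 1: The examples and all their Cartan matrices

By Lemma 3.2, it suffices to follow the reflections.

#### Reductions from characteristic 0

Let $p>2$. Take orthogonal vectors $\eta_1,\dots,\eta_N$, each either even of norm $1$ or odd of norm $-1$, in any order.

- The diagrams of $\mathfrak{sl}(k|l)$ are those of the roots $\eta_s-\eta_{s+1}$.
- For $\mathfrak{osp}(k|2l)$, add one root. If $k$ is odd, add $\eta_N$. If $k$ is even, add $2\eta_N$ when $\eta_N$ is odd, and $\eta_{N-1}+\eta_N$ when $\eta_N$ is even.
- The diagrams of $\mathfrak{osp}(4|2;a)$ are the grey triangle with labels $1,a,-1-a$, and the three paths $\circ-\otimes-\circ$ with simple edges carrying two of these labels. Here $a\ne0,-1$.
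- For $p\ge5$, the algebras $\mathfrak{ag}(2)$ and $\mathfrak{ab}(3)$ have the four and six Cartan matrices known over $\mathbb C$ [K1, FSS]. Their entries lie in $\{0,\pm1,\pm2,\pm3\}$.

In every case the non-zero entries stay non-zero in $\mathbb K$, and $m_{ij}<p$. So the reflections, bases and roots are the same as over $\mathbb C$.

#### The algebras $\mathfrak{brj}(2;p)$

Let node 1 be even and node 2 grey. Take $(b_{11},b_{12})=(0,-1)$ for $p=3$, and $(b_{11},b_{12})=(2,-3)$ for $p=5$. Write $(k,l)$ for $k\alpha_1+l\alpha_2$. Alternating reflections change the sign of the following roots in turn, and end at the opposite base:
$$\begin{aligned}p=3:&\quad(1,0),(2,1),(3,2),(4,3),(1,1),(0,1);\\ p=5:&\quad(1,0),(3,1),(2,1),(5,3),(3,2),(4,3),(1,1),(0,1).\end{aligned}$$
The diagrams that occur are listed in (5.2) below.

#### Restrictions of root systems

Let $\Gamma$ be a tree, viewed as a simply laced Dynkin diagram. Let $\Delta$ be its set of real roots, with simple roots $v_i$ of norm 2. Fix a set $J$ of nodes of finite type. A bar denotes orthogonal projection onto $J^\perp$, and $w_S$ denotes the longest element of the Weyl group of $S$.

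Let $i\notin J$, and suppose that the component $L$ of $J\cup\{i\}$ containing $i$ is of finite type. Then $w_Jw_{J\cup\{i\}}$ carries the base of $\Delta$ to a base that still contains the roots of $J$. They now occupy the nodes $-w_{J\cup\{i\}}(J)$. The other members of the new base project to
$$-\bar v_i,\qquad \bar v_j+m^\Gamma_{ij}\bar v_i. \tag{5.1}$$
Here $m_{ij}^\Gamma$ is the coefficient of $v_i$ in $w_Lv_j$. Equivalently, it is the largest $m$ with $\bar v_j+m\bar v_i\in\bar\Delta$.

Suppose that $p=3$ and $J$ contains no edge, or that $p=5$, $\Gamma=E_8$ and $J$ is of type $A_3$. Define the diagram $D(\Gamma,J)$ by the Gram matrix of the $\bar v_i$, $i\notin J$, reduced modulo $p$. The parity of $\bar v$ is that of the product of $v$ with the sum of the positive roots of $J$.

For $p=3$, let $d(i)$ be the number of neighbours of $i$ in $J$. Then $i$ has parity $d(i)$ and norm $2-d(i)/2$. The label $b_{ij}$ is $-1$ if $i,j$ are adjacent in $\Gamma$, and $-1/2=1$ if they have a common neighbour in $J$. Otherwise it is $0$.

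For $p=5$, or for $p=3$ and $d(i)\le3$, the possibilities are as follows.

| $p$ | position of $i$ in $L$ | norm | node | non-zero $m^\Gamma_{ij}$ |
|---|---|---|---|---|
| 3, 5 | $L=A_1$ | $2$ | white | 1 |
| 3 | end of $A_2$ | $3/2$ | grey | 1 |
| 3 | middle of $A_3$ | $1$ | white | 1, 2 |
| 3 | centre of $D_4$ | $1/2$ | black | 2, 4 |
| 5 | end of $A_4$ | $5/4$ | grey | 1 |
| 5 | end of $D_4$ | $1$ | white | 1, 2 |

In the non-grey rows, $J$ does not move, and (5.1) is the orthogonal reflection in $\bar v_i$. In the grey rows, $J$ slides one step along $L$. In all rows $b_{ij}\ne0$ exactly when $j$ is adjacent to $L$, and $m^\Gamma_{ij}=m_{ij}$. So (5.1) is the reflection of Section 3.

**Lemma 5.1.** *If $\Gamma$ is of finite type, then $D(\Gamma,J)$ is finite, and its roots are the non-zero elements of $\bar\Delta$. Conversely, let $p=3$ and all $d(i)\le3$. If $D(\Gamma,J)$ is finite and none of its bases has a Brown node, then $\Gamma$ is of finite type.*

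*Proof.* In the first case there are finitely many bases. Each non-zero element of $\bar\Delta$ changes sign at some step, so it is the image of a root of some $L$. Such an image is $\pm\bar v_i$, or $\pm2\bar v_i$ in the black row.

For the converse, a slide changes each $d(i)$ by at most 1. A node with $d(i)=4$ would be Brown, so the table always applies. Some sequence of reflections leads to the opposite base. It lifts to an element of the Weyl group of $\Gamma$ that inverts every positive root outside the span of $J$. Hence $\Delta$ is finite. ∎

Let $p=3$ and let $\Gamma$ be of type $A$ or $D$. Then $D(\Gamma,J)$ is a diagram of $\mathfrak{sl}$ or $\mathfrak{osp}$. Indeed, a coordinate vector not involved in $J$ gives an even $\eta$. Two coordinate vectors identified by a root of $J$ give an odd $\eta$ of norm $1/2=-1$. If both tips of the fork lie in $J$, the last two coordinate vectors vanish.

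For type $E$ we use Bourbaki's numbering. Two sets $J$ are related by the moves above if and only if they are conjugate under the Weyl group [H]. Sets of type $kA_1$, or of type $A_3$, form a single class, with one exception [BC]. The exception is $\{2,5,7\}\subset E_7$, which is a class by itself and gives no odd node.

This yields Table 1. **The Cartan matrices of each algebra are the $D(\Gamma,J')$, where $J'$ runs over the class of $J$.** Each displayed $J$ gives one odd node. The last two columns are established in Section 6.

**Table 1.**

| $p$ | $\mathfrak g$ | $\Gamma$ | $J$ | size of class | type of $\mathfrak g_{\bar0}$ | $\mathfrak g_{\bar1}$ |
|---|---|---|---|---|---|---|
| 3 | $\mathfrak g(2,6)$ | $E_6$ | 2 | 6 | $A_5$ | $R(\pi_3)$ |
| 3 | $\mathfrak g(3,3)$ | $E_6$ | 2, 3 | 10 | $B_3$ | spin $\oplus$ spin |
| 3 | $\mathfrak g(2,3)$ | $E_6$ | 1, 4, 6 | 5 | $A_2+A_1$ | $R(\pi_1+\pi_2)\otimes\mathrm{id}$ |
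| 3 | $\mathfrak g(4,6)$ | $E_7$ | 2 | 7 | $D_6$ | half-spin |
| 3 | $\mathfrak{el}(5;3)$ | $E_7$ | 5, 7 | 15 | $B_4+A_1$ | spin $\otimes\,\mathrm{id}$ |
| 3 | $\mathfrak g(4,3)$ | $E_7$ | 3, 5, 7 | 10 | $C_3+A_1$ | $R(\pi_2)\otimes\mathrm{id}$ |
| 3 | $\mathfrak g(1,6)$ | $E_7$ | 1, 2, 5, 7 | 2 | $C_3$ | $R(\pi_3)$ |
| 3 | $\mathfrak g(8,6)$ | $E_8$ | 2 | 8 | $E_7$ | $R(\pi_7)$ |
| 3 | $\mathfrak g(6,6)$ | $E_8$ | 6, 8 | 21 | $B_6$ | spin |
| 3 | $\mathfrak g(8,3)$ | $E_8$ | 2, 5, 7 | 21 | $F_4+A_1$ | $R(\pi_4)\otimes\mathrm{id}$ |
| 3 | $\mathfrak g(3,6)$ | $E_8$ | 1, 4, 6, 8 | 7 | $C_4$ | $R(\pi_3)$ |
| 5 | $\mathfrak{el}(5;5)$ | $E_8$ | 2, 4, 5 | 7 | $B_5$ | spin |

Here $R(\lambda)$ is the irreducible module with highest weight $\lambda$, and id is the standard module.

#### Characteristic 2

The reflections do not depend on the parities, so any parity function $Q\to\mathbb Z/2$ is allowed. The Cartan matrices are the Gram matrices of the bases, with the parities given by this function.

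For types $A_n,B_n,D_n,E_n$, give every edge the label 1 and every node the norm 0, except that the short node of $B_n$ has norm 1. The reflections are those of the Weyl group and preserve the Gram matrix. So there is one matrix, and the parity vectors of a given algebra form one orbit of the Weyl group.

For $\mathfrak{wk}(4;a)$, take $\Gamma=E_6$ and let $J$ be an edge. The inclusion $3A_2\subset E_6$ shows that the non-zero elements of $\bar\Delta$ are
$$\epsilon_i-\epsilon_j,\qquad\delta_i-\delta_j,\qquad\pm(\epsilon_i+\delta_j),$$
where $1\le i,j\le3$ and $\sum\epsilon_i=\sum\delta_i=0$. Choose $x,y\in\mathbb K$ with $xy(x+y)\ne0$, and put $a=x/y$. Set $(\epsilon_i,\epsilon_j)=x$ and $(\delta_i,\delta_j)=y$ for $i\ne j$, and let all other products of these vectors be zero.

For non-proportional $\mu,\nu\in\bar\Delta$, at most one of $\mu\pm\nu$ lies in $\bar\Delta$, and one does exactly when $(\mu,\nu)\neq0$. Hence $m_{ij}=m^\Gamma_{ij}$ in every base, and the diagram is finite with the roots just listed.

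All its nodes have norm 0. Its diagrams are:

- the paths with labels $(x,y,y)$, $(y,x,x)$ and $(x,x+y,y)$;
- the triangle with labels $x,y,x+y$, with a tail labelled $x$ or $y$ attached at the vertex between the edge with that label and the edge labelled $x+y$.

The subdiagram with labels $(x,y)$ gives $\mathfrak{wk}(3;a)$. Its diagrams are the triangle above and the three paths carrying two of its labels.

This proves part 2 of the Theorem and the sufficiency in part 1.

### 5.2. Step 2: The $2\times2$ Cartan matrices

By Lemma 3.4, we may assume that $m_{21}=1$ and $m_{12}\le3$.

**Let $p=2$.** If $m_{12}=3$, then $\{\alpha_2,\ \alpha_2+3\alpha_1\}$ is admissible and has the same Gram matrix as the base. This contradicts Lemma 3.3, so only $A_2$ and $B_2$ remain. Consequently, in any finite diagram, *all labels at a node of non-zero norm equal that norm.*

**Let $p>2$ and let both nodes be even.** Either both are white, or $p=3$ and
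$$b_{11}=t\ne\pm1,\qquad b_{12}=-1,\qquad b_{22}=2.$$
Call the latter diagram $\mathfrak{br}_t$. The reflection at node 1 gives a diagram of the same kind. The positive roots are $\alpha_1,\ \alpha_2,\ \alpha_2+\alpha_1,\ \alpha_2+2\alpha_1$, of norms $t,\ 2,\ t,\ 1+t$. Thus *in every finite diagram with two adjacent even nodes and no others, one of $m_{12},m_{21}$ equals 1.*

**Let $p>2$ and let some node be odd.** We get $\mathfrak{sl}(1|2)$, $\mathfrak{osp}(3|2)$ or $\mathfrak{osp}(1|4)$, unless node 2 is grey and node 1 is either Brown or white with $m_{12}=3$.

In these two cases $\alpha_1+\alpha_2$ is black, and $\alpha_1$ forms an even admissible pair with $\beta=2(\alpha_1+\alpha_2)$. One of the two numbers $m$ of this pair must be 1.

- If $(b_{11},b_{12})=(2,-3)$, then $(\alpha_1,\beta)=-2$ and $(\beta,\beta)=-16$. This forces $p=5$.
- If $p=3$ and $(b_{11},b_{12})=(t,-1)$ with $t\neq\pm1$, then $(\alpha_1,\beta)=1-t$ and $(\beta,\beta)=1+t$. This forces $t=0$.

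So we get $\mathfrak{brj}(2;p)$. Here are all the resulting diagrams, with $m_{ij}$ written as a subscript of the node $i$:
$$\begin{array}{ll}\mathfrak{sl}(1|2):\ \ \otimes\,\otimes,\quad\circ_1\otimes; &\qquad \mathfrak{brj}(2;3):\ \ \odot_2\otimes,\quad\odot_2\bullet_2,\quad\bullet_4\otimes;\\ \mathfrak{osp}(3|2):\ \ \circ_2\otimes,\quad\bullet_2\otimes; &\qquad\mathfrak{brj}(2;5):\ \ \circ_3\otimes,\quad\bullet_4\otimes;\\ \mathfrak{osp}(1|4):\ \ \bullet_2\circ_1. &\end{array}\tag{5.2}$$
The Brown nodes in (5.2) have norm 0. In particular, in a finite diagram, Brown nodes occur only for $p=3$, and black nodes have all $m_{ij}$ even.

### 5.3. Step 3: Eliminating Brown nodes

Let $p=3$. At an even node, $m_{ij}=1$ means $b_{ij}=b_{ii}$.

**Lemma 5.2.** *Suppose a connected finite diagram with $n\ge3$ has a Brown node. Then it is an even path $k,j,i$. Up to a scalar, it has norms $(2,2,0)$ and labels $(-1,-1)$, or norms $(2,1,0)$ and labels $(-1,1)$.*

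These are the two diagrams of the Lie algebra $\mathfrak{br}(3)$. The reflection at $i$ interchanges them, and the other reflections preserve them.

*Proof.* **(a) All nodes are even.** Take the base of Lemma 3.4. It has a Brown node $i$, since otherwise all bases would have the same diagram. This node lies on the double edge $\{i,j\}$, which is of type $\mathfrak{br}_t$.

Suppose $i$ has another neighbour $k$. Then $b_{ik}=b_{kk}=t$. After reflecting at $i$, the nodes $j,k$ have norms $1+t$ and $t$, and label $t-1\neq0$. Neither of their numbers $m$ is 1, contrary to Step 2.

So the base is of type $B_n$. Let $k$ be the other neighbour of $j$. The set $\{\alpha_j,\alpha_k,\alpha_j+2\alpha_i\}$ is admissible, and its diagram is our $B_3$ with $t$ replaced by $t+1$. If $t\notin\mathbb F_3$, three repetitions contradict Lemma 3.3. So $t=0$.

If $n\ge4$, adjoin the next simple root to this admissible set. We get a white diagram with a branch node and a double edge, contrary to Lemma 3.4. So $n=3$.

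**(b) No odd node $k$ is adjacent to an edge $\{i,j\}$ of type $\mathfrak{br}_t$.** Suppose one is, and put $x=b_{ik}$, $y=b_{jk}$. Each positive root of $\mathfrak{br}_t$ forms an admissible pair with $\alpha_k$. These roots have norms $t,\ 2,\ t,\ 1+t$, and their products with $\alpha_k$ are $x,\ y,\ y+x,\ y-x$. We apply (5.2) to these pairs.

Let $k$ be black. Every non-zero product equals $-b_{kk}$, so $x=0$. Moreover, $y$ must equal both $2$ and $1+t$, which is impossible.

Let $k$ be grey and $t\ne0$. Each product is an $\mathbb F_3$-multiple of the corresponding norm. The first three conditions give $y=0$, and the fourth then gives $x=0$. This is a contradiction.

Let $k$ be grey and $t=0$. If $x\ne0$, put $\nu=2(\alpha_k+\alpha_i)$. If $x=0$, we may assume $b_{jj}\neq y$, after reflecting at $i$ if necessary. In that case put $\nu=2(\alpha_k+\alpha_j)$. Either way, $\{\alpha_i,\alpha_j,\nu\}$ is an even admissible set in which the Brown node has two neighbours. This contradicts (a).

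**(c) No node $k$ is adjacent to an edge of type $\mathfrak{brj}(2;3)$.** Suppose one is. After reflections we may assume that the edge has a Brown node $i$ and a grey node $j$. Then $\alpha_i$ and $\nu=2(\alpha_i+\alpha_j)$ form $\mathfrak{br}_0$.

Apply (a) and (b) to $\{\alpha_i,\nu,\alpha_k\}$. They show that $k$ is even and $(\alpha_k,\nu)=b_{kk}\ne0$. So $\alpha_k$ and the black root $\nu/2$ form a pair $\circ_2\bullet$, which is absent from (5.2).

**(d) Conclusion.** By (c), the Brown node lies on an edge of type $\mathfrak{br}_t$. By (a) and (b), this edge and any adjacent node form one of the two stated paths $k,j,i$.

Both $\{\alpha_i,\alpha_j\}$ and $\{\alpha_i,\alpha_j+\alpha_k\}$ are of type $\mathfrak{br}_0$. A fourth node adjacent to the path is adjacent to one of these pairs, so it is even by (b). This contradicts (a). ∎

### 5.4. Step 4: The $n\times n$ Cartan matrices for $p>2$

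Let $n\ge3$. By Lemma 3.5, choose a base with a single odd node, numbered $0$. No base has a Brown node, so the other nodes are white.

If node 0 is black, all bases have the same diagram, which is of finite type. All $m_{0j}$ are even, so node 0 is the short end of $B_n$, and $\mathfrak g=\mathfrak{osp}(1|2n)$. From now on, node 0 is grey.

Every even root $\nu$ is a white member, or twice a black member, of some base. So it defines a reflection $\mu\mapsto\mu+m_{\nu\mu}\nu$ of $Q$ that preserves $R$ and the parity, where
$$m_{\nu\mu}\in\mathbb Z,\qquad m_{\nu\mu}\equiv-2(\mu,\nu)/(\nu,\nu)\pmod p .$$
Hence the even roots form a finite reduced root system in the usual sense. Let $W$ be its Weyl group. The words "long" and "short" refer to a $W$-invariant Euclidean metric.

The *level* of a root is its $\alpha_0$-coefficient. A *test root* is a root $\beta$ of level 2 with $m_{j\beta}\geq0$ for all $j\ne0$. Positive roots with pairwise non-positive Euclidean products are linearly independent. This has two consequences.

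- Replacing the node 0 by a test root $\beta$ gives a Dynkin diagram $\Pi_\beta$ of finite type.
- The difference of two distinct test roots is a root.

Recall that a Dynkin diagram of finite type is a forest. A component with a multiple edge is a path with only one such edge. If that path has at least five nodes, the multiple edge is at an end.

There are two basic sources of roots of level 2. If $m_{j0}\ge2$, then $\alpha_0+\alpha_j$ is black, so $2(\alpha_0+\alpha_j)$ is a root. If $j,k$ are neighbours of 0, the reflection at 0 shows that $2\alpha_0+\alpha_j+\alpha_k$ is a root whenever
$$\sigma_{jk}:=b_{0j}+b_{0k}+b_{jk}\ne0 .$$

#### Case 1: some $m_{j0}\ge2$

Use $\beta=2(\alpha_0+\alpha_j)$. We have $m_{j\beta}=2m_{j0}-4$, and $m_{l\beta}=2(m_{l0}+m_{lj})$ for the other nodes $l$. So every edge at $\beta$ is multiple.

It follows that $m_{j0}=2$, and that exactly one node $l$ is adjacent to $\{0,j\}$. Also $m_{l0}+m_{lj}=1$, and $\beta$ is the long end of a component of type $C_r$.

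Normalize $b_{jj}=2$. Then $(\beta,\beta)=-8$, and $m_{\beta l}=1$ means $b_{0l}+b_{jl}=2$.

- If $l$ is adjacent to 0, we get $\mathfrak{osp}(3|2r)$.
- If $l$ is adjacent to $j$, then $b_{jl}=-1$, so $p=3$. The component is $\beta,l,j$, and we get $\mathfrak g(1,6)$.

From now on, $m_{j0}=1$ for all neighbours $j$ of 0.

#### Case 2: the diagram has a cycle

The cycle passes through 0. First consider a triangle $0,j,k$, with $m_{kj}=1$, $m_{jk}=m$ and $b_{jj}=2$. Then $\sigma_{jk}=-1-2m$. If this is non-zero, the test root $2\alpha_0+\alpha_j+\alpha_k$ forms a triangle with $j$ and $k$. So $2m+1=0$ in $\mathbb K$.

Now $\alpha_0+\alpha_j+\alpha_k$ is a black root of norm $-2m$. Its double $\beta$ is a test root with $m_{j\beta}=2m-2$. As $j$ cannot lie on two multiple edges, $m=1$ and $p=3$.

A longer chordless cycle that has a multiple edge contracts to a triangle with $m\geq2$, which we have excluded. One with only simple edges contracts to a square $0,j,l,k$. For the test root $2\alpha_0+\alpha_j+\alpha_k$, the node $l$ is then a branch node lying on a double edge. This is also impossible.

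So we have a triangle with $p=3$ and the test root $\beta=2(\alpha_0+\alpha_j+\alpha_k)$. If $n=3$, this is $\mathfrak g(2,3)$.

Otherwise, as in Case 1, exactly one node $l$ is adjacent to the triangle, and $\beta$ is the long end of a component of type $C_r$. The node $l$ is joined to one vertex of the triangle, and $m_{\beta l}=1$ makes the label $-1$.

If that vertex is 0, the test root $2\alpha_0+\alpha_j+\alpha_l$ is joined to $k$ by a triple edge, which is impossible. So, up to symmetry, the component is $\beta,l,j,k$, and we get $\mathfrak g(3,6)$.

#### Case 3: the diagram is a tree and some $\sigma_{jk}\ne0$

Use $\beta=2\alpha_0+\alpha_j+\alpha_k$, and put $a=b_{0j}$, $b=b_{0k}$. Then $(\beta,\beta)=2(a+b)$, and $\beta$ is orthogonal to $\alpha_j$ and $\alpha_k$.

The pair $\{j,k\}$ is the only one with $\sigma\ne0$, since the difference of two such test roots has coefficients of both signs. So 0 has at most one more neighbour $u$. If it exists, then $a=b=-b_{0u}$ and $m_{u\beta}=2$.

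A neighbour $l\ne0$ of $k$ is also adjacent to $\beta$, and $m_{l\beta}=m_{lk}$. So there is at most one such $l$, it has $m_{lk}=1$, and
$$(a+b)\,m_{\beta l}=-b\,m_{kl}.\tag{5.3}$$
The same holds for a neighbour $l'\neq0$ of $j$, with $a$ and $b$ interchanged. Up to symmetry there are four possibilities.

- **Neither $l$ nor $l'$ exists.** Without $u$ we get $\mathfrak{osp}(4|2;a/b)$. With $u$, the component of $\beta$ is $C_r$, and we get $\mathfrak{osp}(4|2r)$.
- **$l$ exists, but $l'$ and $u$ do not.** Then $\beta$ and $k$ are leaves attached to $l$, so their component is $D_r$ ($r\geq3$) or $B_3$. In the first case (5.3) gives $a=-2b$, which is $\mathfrak{osp}(2r|2)$. In the second it gives $2a=-3b$ or $a=-3b$. These are diagrams of $\mathfrak{ab}(3)$, and $p\ne3$.
- **$l$ and $u$ exist.** The component of $\beta$ is the path $u,\beta,l,k$, of type $B_4$. Then (5.3) gives $p=3$, and we get $\mathfrak{el}(5;3)$.
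- **$l$ and $l'$ exist, but $u$ does not.** The component contains the path $j,l',\beta,l,k$, whose ends are leaves. So $m_{\beta l}=m_{\beta l'}=1$, and (5.3) gives $1/m_{kl}+1/m_{jl'}=-1$ in $\mathbb K$. Either $p=5$ and the component is $B_5$, or $p=3$ and it is $A_5$, $D_6$ or $E_7$. We get $\mathfrak{el}(5;5)$, $\mathfrak g(2,6)$, $\mathfrak g(4,6)$ and $\mathfrak g(8,6)$, respectively.

The algebras of Table 1 found in Cases 1–3 all appear with the sets $J$ displayed there.

#### Case 4: the diagram is a tree and all $\sigma_{jk}=0$

Node 0 has at most two neighbours, and if there are two, their labels are opposite. Deleting 0 leaves components $X$ and $U$, attached at nodes $1$ and $u$. The component $U$ may be empty.

Call a component *plain* if it is empty, or of type $A$ and attached at an end. If both are plain, we get $\mathfrak{sl}(k|l)$. So suppose $X$ is not plain. Normalize $b_{11}=2$, so that $b_{01}=-1$ and $b_{0u}=1$.

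Follow the path $1,2,\dots,r$ in $X$ for as long as there is exactly one onward edge and it is simple. The root $\gamma=\alpha_0+\dots+\alpha_r$ is grey. It is orthogonal to $\alpha_1,\dots,\alpha_{r-1}$, and $m_{r\gamma}=-1$. By contraction, the two sources of roots of level 2 apply to $\gamma$ in place of $\alpha_0$. One of the following holds.

**(a) An onward neighbour $j$ of $r$ is shorter than $r$.** Use $\beta=2(\gamma+\alpha_j)$. Any other onward neighbour of $r$ or $j$ would be joined to $\beta$ by a second multiple edge. So would $j$ itself if $m_{jr}=3$. Hence $X=B_{r+1}$, attached at its long end.

**(b) Two onward edges, to $j$ and $k$, are simple.** Use $\beta=2\gamma+\alpha_j+\alpha_k$, of norm $-4$. A third onward neighbour of $r$ would be joined to $\beta$ by a multiple edge, so there is none. If $j$ and $k$ are leaves, then $X=D_{r+2}$.

Otherwise, let $l$ be an onward neighbour of $k$. Then $\Pi_\beta$ contains the path $j,r,k,l,\beta$, so the edge $kl$ is simple. The node $j$ is a leaf, since $\Pi_\beta$ has no cycle. A multiple edge of $X$ would have to lie beyond $l$, making $l$ a branch node. So $X$ is simply laced.

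Moreover, $m_{\beta l}\equiv-1/2$, so $p=3$ or $p=5$. For $p=5$ we have $m_{\beta l}=2$, so the path above is all of $\Pi_\beta$. The diagram is then $D(E_8,\{6,7,8\})$.

**(c) An onward neighbour $j$ of $r$ is longer than $r$.** Suppose first that $X=G_2$. Then $\alpha_0+2\alpha_1+\alpha_j$ is a black root, and its double $\beta$ is a test root of norm $-8$. A node $u$ would have $m_{u\beta}=2$ and $m_{\beta u}\equiv1/2\ne1$. So $U$ is empty, and we get $\mathfrak{ag}(2)$. The case of a double edge is completed below.

**The component $U$ is always plain.** In (a) and (b) this follows from $m_{u\beta}=2$, and for $X=G_2$ we have just seen it. By symmetry, it remains to exclude the case where both $X$ and $U$ fall under (c) with double edges.

In that case, contraction and deletion give a path $l,u,0,1,j$ with long ends $l$ and $j$. Its two subdiagrams of type $\mathfrak{osp}(4|4)$ supply the test roots
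$$\alpha_u+2\alpha_0+2\alpha_1+\alpha_j,\qquad \alpha_1+2\alpha_0+2\alpha_u+\alpha_l.$$
Their difference is not a root, a contradiction.

Thus (a), and (b) with $j,k$ leaves, give diagrams of $\mathfrak{osp}$. We now finish the remaining cases.

**Let $p=3$.** Rescale so that the long nodes of $X$ have norm 2. If $X$ is simply laced, all its nodes count as long. Every label is now $\pm1$.

A node of norm 2 has no edge labelled $+1$, and the grey node has at most one. A node of norm 1 has at most two. Indeed, three could occur only if node 1 were short with two short neighbours, and (b) excludes this.

Subdivide each edge labelled $+1$ by a new node. Then attach new leaves so that the nodes of norm $2,0,1$ have $0,1,2$ new neighbours, respectively. We obtain a tree $\Gamma$. If $J$ is the set of new nodes, our diagram is $D(\Gamma,J)$.

By Lemmas 5.1 and 5.2, $\Gamma$ is of finite type. So the diagram is one of those in Step 1.

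**Let $p\ge5$.** Only (c) with $m_{rj}=2$ remains. If $r$ had a second onward neighbour $k$, the test root $2\gamma+\alpha_j+\alpha_k$ would make $r$ a branch node. If $j$ is a leaf, then $X=C_{r+1}$ and we get $\mathfrak{osp}$.

Otherwise $j$ has an onward neighbour $l$. The roots $\gamma-\alpha_r,\ \alpha_r,\ \alpha_j,\ \alpha_l$ form a diagram of $\mathfrak{ab}(3)$. Its highest root
$$\beta=2(\gamma-\alpha_r)+3\alpha_r+2\alpha_j+\alpha_l$$
is a test root of norm $-6$.

If $r>1$, then $X=F_4$ and $\beta$ is adjacent to node 1, which is impossible. So $r=1$ and $X$ is of type $B$. A node $u$ would have $m_{\beta u}\equiv2/3\ne1$, so $U$ is empty.

If $X=B_3$, we get $\mathfrak{ab}(3)$. Otherwise $\beta$ is adjacent to the next node $l'$, and $1=m_{\beta l'}\equiv-2/3$. Then $p=5$ and $X=B_4$, and the diagram is $D(E_8,\{2,3,4\})$.

This proves part 1 of the Theorem for $p>2$.

### 5.5. Step 5: The $n\times n$ Cartan matrices for $p=2$

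By Lemma 3.2, finiteness does not depend on the parities. So we declare all nodes even and take the base of Lemma 3.4.

By Step 2, a node of non-zero norm has $m_{ij}=2$ for all its neighbours. It is therefore the short end $n$ of $B_n$. In that case each root $\alpha_s+\dots+\alpha_n$ has norm $b_{nn}$, so Step 2 gives $b_{s-1,s}=b_{nn}$. This is the algebra of type $B_n$.

Otherwise all norms are zero, and the diagram is of type $A$, $D$ or $E$. We must determine when its labels can differ. The reflection at $i$ now replaces $b_{jk}$ by $b_{jk}+b_{ij}+b_{ik}$ for each pair $j,k$ of neighbours of $i$, and changes no other label. Contracting an edge of a tree just deletes its label.

**(i) The labels of a triangle sum to zero.** A triangle with non-zero sum reflects only to such triangles, contrary to Lemma 3.4.

**(ii) The three labels $a,b,c$ of a star are equal.** Suppose $a\ne b$. Reflect at the centre, and contract the new edge between the first two leaves. We get a triangle with labels $a+b,\ a+b,\ c$, contrary to (i). By contraction, all labels are equal in types $D$ and $E$.

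**(iii) In a path $1,2,3,4$ with labels $(a,b,c)$ and $a\ne b$, we have $c\in\{b,a+b\}$.** Reflecting at 2 and then at 3 gives
$$b_{12}=0,\quad b_{13}=a+b,\quad b_{23}=b,\quad b_{14}=a+b+c,\quad b_{24}=b+c,\quad b_{34}=c .$$
If $c\notin\{b,a+b\}$, contracting the edge $14$ gives a triangle with sum $a+b$, contrary to (i).

Hence paths with three or four nodes and unequal labels give exactly $\mathfrak{wk}(3;a)$ and $\mathfrak{wk}(4;a)$.

**(iv) In a path with five nodes, the labels $(a,b,c,d)$ are equal.** Suppose first that $a\ne b$. The roots $\alpha_1+2\alpha_2+\alpha_3,\ \alpha_3,\ \alpha_4,\ \alpha_5$ form an admissible star. So $d=c$ by (ii).

Perform the two reflections of (iii). Then reflect at 1 if $c=b$, and at 2 if $c=a+b$. The result is a path with labels $(b,a+b,a,d)$ or $(a+b,b,a,d)$. The star argument now gives $d=a$. But $c\ne a$, a contradiction.

By symmetry, only the labels $(a,a,c,c)$ with $a\ne c$ remain. Then the roots $\alpha_2,\ \alpha_1,\ \alpha_2+2\alpha_3+\alpha_4,\ \alpha_5,\ \alpha_4$ form an admissible path with the same labels. This contradicts Lemma 3.3.

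A longer path with unequal labels contracts to a five-node path with unequal labels. Part 1 of the Theorem is proved. ∎

## 6. The answer: Even and odd parts for $p>2$

### 6.1. Two facts valid for every $p$

Choose a base with one odd node 0, and let $\mathfrak g_k$ be the part of level $k$.

**Proposition 6.1.** *If $\mathfrak g_2\ne0$, the $\mathfrak g_{\bar0}$-module $\mathfrak g_{\bar1}$ is irreducible. Otherwise it is the sum of the two dual irreducible modules $\mathfrak g_{\pm1}$.*

*Proof.* The vectors $e_0$ and $f_0$ generate $\mathfrak g_{\bar1}$ over $\mathfrak s_{\bar0}$. A non-zero graded submodule cannot be orthogonal to both, so it contains one of them. In the same way, $\mathfrak g_{\pm1}$ are graded-simple over $\mathfrak g_0$.

If $\mathfrak g_2\ne0$, a vector of maximal height in $\mathfrak g_{-2}$ does not commute with $e_0$. So a submodule containing $e_0$ also contains $f_0$, and conversely. This proves the statement for graded submodules.

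Finally, every non-zero submodule contains a vector killed by all positive even root vectors. In each of our graded-simple modules, such vectors form the line of top degree. ∎

Next, let $\Pi$ be the set of positive even roots that are not sums of two positive even roots. No two of them differ by a root. Except in type $B_n$ for $p=2$, in every case below $\Pi$ is admissible and its diagram has exactly the even roots of $\mathfrak g$ as its roots.

Root spaces are one-dimensional. So by Lemma 3.3, *$\mathfrak g_{\bar0}$ is generated by $\mathfrak h$ and the root vectors of $\pm\Pi$*, and it has the Chevalley relations of the diagram of $\Pi$. We call this diagram the *type* of $\mathfrak g_{\bar0}$.

### 6.2. The case $p>2$

The set $\Pi$ consists of the even simple roots, together with the least root $\beta$ of level 2 if there is one. If $\beta$ exists, $\Pi$ spans a sublattice of index 2 in $Q$, and $\mathfrak g_{\bar0}$ is exactly the Lie algebra with the Cartan matrix of $\Pi$. Otherwise a central torus is added.

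Thus type $A_r$ means $\mathfrak{gl}(r+1)$ when $p\mid r+1$ in Table 1. Also, $\mathfrak g(3,3)_{\bar0}=\mathfrak o(7)\oplus\mathbb K^2$.

For the algebras reduced from characteristic 0, the roots are known. For $\mathfrak{brj}(2;p)$ they were listed in Step 1. This gives Table 2.

**Table 2.**

| $\mathfrak g$ | type of $\mathfrak g_{\bar0}$ | $\mathfrak g_{\bar1}$ |
|---|---|---|
| $\mathfrak{sl}(k\vert l)$ | $A_{k-1}+A_{l-1}$ | $\mathrm{id}\otimes\mathrm{id}^*$ and its dual |
| $\mathfrak{osp}(k\vert 2l)$ | $\mathfrak o(k)+\mathfrak{sp}(2l)$ | $\mathrm{id}\otimes\mathrm{id}$ |
| $\mathfrak{osp}(4\vert2;a)$ | $3A_1$ | $\mathrm{id}\otimes\mathrm{id}\otimes\mathrm{id}$ |
| $\mathfrak{ag}(2)$ | $G_2+A_1$ | $R(\pi_1)\otimes\mathrm{id}$ |
| $\mathfrak{ab}(3)$ | $B_3+A_1$ | spin $\otimes\,\mathrm{id}$ |
| $\mathfrak{brj}(2;5)$ | $C_2$ | $R(\pi_1+\pi_2)$, of dimension 12 |
| $\mathfrak{brj}(2;3)$ | $\mathfrak{br}_0$, the Brown algebra $\mathfrak{br}(2)$ | $R(4\alpha_1+3\alpha_2)$, of dimension 8 |

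Now consider Table 1, with the displayed sets $J$.

- For $\mathfrak g(3,3)$, the grey node has coefficient 1 in the highest root of $E_6$. So $\mathfrak g_2=0$.
- For $\mathfrak g(2,3)$, $\mathfrak g(4,3)$ and $\mathfrak g(8,3)$, the grey node is the only node of $\Gamma$ not orthogonal to the highest root. The image of that root is then the only root of level 2, and it gives the summand $A_1$.
- The remaining algebras appear in Cases 1–3 of Step 4, except $\mathfrak g(6,6)$, which appears in Case 4(b) with $\Pi_\beta=B_6$. The test root used there is the only root of level 2 in the subdiagram supporting it, which is of type $\mathfrak{osp}$ or $\mathfrak g(2,3)$. So it is the least one, and $\Pi=\Pi_\beta$.

It remains to find the highest weights. A reflection at a white or black node lies in $W$. A reflection at a grey root $\alpha$ creates new odd simple roots only of the forms $-\alpha$ and $\alpha+\nu$ with $\nu$ white. The root $\alpha+\nu$ lies on the segment from $\alpha$ to its reflection in $\nu$.

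By induction, all odd roots lie in the convex hull of $\pm W\alpha_0$. So the highest weights of $\mathfrak g_{\bar1}$ are the dominant conjugates of $\pm\alpha_0$.

These are read off from the expression for $\beta$. For example, in Case 3 we have $\alpha_0=\frac12(\beta-\alpha_j-\alpha_k)$. For $\mathfrak g(1,6)$ and $\mathfrak g(3,6)$, the root $\alpha_0$ has the form $e_a-e_b+e_c$ in the standard coordinates of $C_r$, which gives $\pi_3$. This yields the last column of Table 1.

## 7. The answer: Even and odd parts for $p=2$

**Types $A$, $D$, $E$.** The algebras correspond to the Weyl group orbits of non-zero homomorphisms $Q\to\mathbb Z/2$. By [BdS], each orbit is represented by a single odd node whose coefficient in the highest root is 1 or 2. The even roots then form the subsystem shown in Table 3. In type $E$, this subsystem determines the orbit.

**Type $B_n$.** The roots are $\pm\eta_i\pm\eta_j$ and $\pm\eta_i$, together with $\pm2\eta_i$ for odd $\eta_i$. The orbit is determined by the number $l$ of odd $\eta_i$. The even part is generated by $\mathfrak h$, the algebras of types $B_{n-l}$ and $D_l$, and the $2l$ squares of the odd short root vectors.

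**The algebra $\mathfrak{wk}(3;a)$.** By Lemma 3.5 we may assume that one node is odd. If it is the middle of a path, the even roots form $3A_1$. Otherwise they form $A_2$, with label $x$, $y$ or $x+y$.

**The algebra $\mathfrak{wk}(4;a)$.** The group $S_3\times S_3$ has three orbits on the non-zero parity functions. A function can be non-zero on the roots $\epsilon_i-\epsilon_j$ only, on the roots $\delta_i-\delta_j$ only, or on both. The first two orbits give $A_3+A_1$, and the third gives $\mathfrak{wk}(3;a)$.

In each case we read off the odd roots and apply Proposition 6.1. A number in the last column of Table 3 is the dimension of an irreducible module. Its highest weight is the highest odd root occurring in it.

**Table 3.**

| roots | name | type of $\mathfrak g_{\bar0}$ | $\mathfrak g_{\bar1}$ |
|---|---|---|---|
| $A_{k+l-1}$ | $\mathfrak{sl}(k\vert l)$ or $\mathfrak{gl}(k\vert l)$ | $A_{k-1}+A_{l-1}$ | $\mathrm{id}\otimes\mathrm{id}^*$ and its dual |
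| $B_{k+l}$ | $\mathfrak{oo}^{(1)}(2k+1\vert2l)$ | $B_k+D_l$, with squares | $\mathrm{id}\otimes\mathrm{id}$ |
| $D_{k+l}$ | $\mathfrak{ooc}$ series | $D_k+D_l$ | $\mathrm{id}\otimes\mathrm{id}$ |
| $D_n$ | $\mathfrak{pec}$ series | $A_{n-1}$ | $\Lambda^2\mathrm{id}$ and its dual |
| $E_6$ | $\mathfrak e(6,1)$ | $D_5$ | $16\oplus16^*$ |
| $E_6$ | $\mathfrak e(6,6)$ | $A_5+A_1$ | $\Lambda^3\mathrm{id}\otimes\mathrm{id}$ |
| $E_7$ | $\mathfrak e(7,1)$ | $E_6$ | $27\oplus27^*$ |
| $E_7$ | $\mathfrak e(7,6)$ | $D_6+A_1$ | half-spin $\otimes\,\mathrm{id}$ |
| $E_7$ | $\mathfrak e(7,7)$ | $A_7$ | $\Lambda^4\mathrm{id}$ |
| $E_8$ | $\mathfrak e(8,1)$ | $E_7+A_1$ | $56\otimes\mathrm{id}$ |
| $E_8$ | $\mathfrak e(8,8)$ | $D_8$ | half-spin |
| $\mathfrak{wk}(3;a)$ | $\mathfrak{bgl}(3;a)$ | $A_2$ | $4\oplus4^*$ |
| $\mathfrak{wk}(3;a)$ | $\mathfrak{bgl}(3;a)$ | $3A_1$ | $8$ |
| $\mathfrak{wk}(4;a)$ | $\mathfrak{bgl}(4;a)$ | $A_3+A_1$ | $16$ |
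| $\mathfrak{wk}(4;a)$ | $\mathfrak{bgl}(4;a)$ | $\mathfrak{wk}(3;a)$ | $8\oplus8^*$ |

For $p=2$, a component $A_1$ generates a Heisenberg algebra, so an even part of type $3A_1$ is solvable. The centres of different components may overlap inside $\mathfrak h$, according to the linear relations among the $h_\mu$, $\mu\in\Pi$.

The numbers of parity vectors for the seven algebras of type $E$ are, in the order of the table, $27,\ 36,\ 28,\ 63,\ 36,\ 120$ and $135$. When all simple roots of $E_7$ are odd, there are 28 positive even roots. So this vector belongs to $\mathfrak e(7,7)$.

This proves part 3 and completes the proof of the Theorem. ∎
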